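\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PT}{\mathcal{PT}}

\begin{document}

\title{Sharp Bounds on Hidden Gain from the Gouy Phase in $\PT$-Symmetric Dirac Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A reversal of the Gouy phase was recently found to signal $\PT$-symmetry breaking for paraxial Gaussian packets of a two-band Dirac Hamiltonian. We extend this test to every $\PT$-symmetric Hamiltonian linear in momentum, with any number of bands and in any dimension, and we make it quantitative. If the spectrum is real, no single-peaked beam in the top band ever shows a reversed phase, paraxial or not. A reversal seen at one stable momentum gives an explicit lower bound on the largest growth rate at other momenta. This bound is independent of the number of bands, and its two constants, $2\zeta(3)$ and $\zeta(2)$, are optimal. A refined bound is exact for the two-band model. For any number of bands and generic weakly dispersive data, it is asymptotically the best that the data allow. These results turn a threshold indicator into a gauge of gain in modes that the beam never occupies.
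\end{abstract}

\maketitle

\textit{Introduction} -
A spatially confined wave does not keep in step with the plane wave of the same carrier momentum. The mismatch, found by Gouy for light crossing a focus~\cite{Gouy}, can be traced to the momentum spread that confinement imposes~\cite{Feng}, and it also has a geometric meaning~\cite{Simon}. It has been computed for relativistic matter waves~\cite{Ducharme} and measured with photon-number states~\cite{Hiekkamaki}. For a narrow-band packet it grows at a rate set by the curvature of the dispersion relation, so it is local in momentum space.

The breaking of $\PT$ symmetry~\cite{Bender,ElGanainy} is instead a global property. A single interval of momenta with complex energies, bounded by exceptional points (EPs)~\cite{Heiss}, makes a medium unstable. For a known matrix, the characteristic polynomial decides whether the symmetry is broken~\cite{Weigert}. Dispersion is also known to reflect stability. Tachyonic bands come with growing modes~\cite{Aharonov}, group velocities diverge at EPs~\cite{Takata}, and causality bounds the Taylor coefficients of a dispersion branch~\cite{Heller,Creminelli,Pajer}. The last bounds assume a stable medium, and they do not estimate the growth rate of an unstable one.

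De Morais Sousa \textit{et al.}~\cite{Source} recently connected the two subjects. For the Hamiltonian $\sigma_xp+m\sigma_z+i\mu\sigma_y$, they found that the Gouy phase of a paraxial Gaussian packet changes sign as $|\mu|$ passes $|m|$, even though the carrier energy stays real. Their argument uses the explicit dispersion relation. It leaves open whether a reversal means anything when the Hamiltonian is unknown or has more bands, and what the size of the reversal measures.

Here we answer both questions. We first prove an exact sign law for beams of any bandwidth. We then show that the energies, velocities and Gouy rates at one momentum bound the gain from below [Eqs.~\eqref{eq:main} and \eqref{eq:zeta}], and that these bounds are sharp. The proofs join two classical tools: G\aa rding's convexity theorem~\cite{Garding,Lax,BGLS} and de Bruijn's heat flow~\cite{deBruijn}. The nearest mathematical precedents that we know are Borcea's convexity theorem for transformed pencils of real-rooted polynomials~\cite{Borcea}, and the use of the motion of zeros to bound the de Bruijn--Newman constant~\cite{CSV}. To our knowledge, the gain bounds and their optimality are new.

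\textit{Unbroken and Broken $\PT$ Symmetry: from the sign of the Gouy Phase to the Gain} -
We set $\hbar=1$ and consider
\begin{equation}
H(p)=Ap+B,\qquad UH(p)^*U^{-1}=H(p),
\label{eq:H}
\end{equation}
for real $p$. Here $A$ and $B$ are $N\times N$ matrices, $N\ge2$, and the fixed unitary $U$ implements $\PT$. Neither $A$ nor $B$ need be Hermitian, and no metric operator is assumed. The symmetry makes $f(p,E)=\det[E-H(p)]$ a real polynomial of total degree $N$, monic in $E$. The \emph{gain} is
\begin{equation}
\kappa=\sup_{p\in\mathbb R}\,\max_n|\Im E_n(p)|.
\end{equation}
The symmetry is globally unbroken when $\kappa=0$. Lower bounds are trivial when $\kappa=\infty$, so we take it finite. In the broken regime of Ref.~\cite{Source}, $\kappa=\sqrt{\mu^2-m^2}$.

Higher dimensions are included. A beam confined along one direction samples a line in momentum space, on which $\sum_jA_jp_j+B$ has the form~\eqref{eq:H}. The gain on that line is at most the overall gain.

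Fix a carrier $p_0$ in an interval where the spectrum is real and simple, $E_1>\dots>E_N$. At $p_0$ write $v_n=E_n'$ and $b_n=E_n''$. Since $\operatorname{tr}H$ is linear in $p$, $\sum_nb_n=0$. We call the numbers $(E_n,v_n,b_n)$ the \emph{data}.

Let the detected component of a packet in band $n$ be $\int a(p)e^{i[px-E_n(p)t]}dp$. We take $a\ge0$, so that the waist is at $t=0$, with $\int a\,dp=1$ and compact support in the interval above. On the axis $x=v_nt$, the ratio of the packet to the carrier wave is
\begin{align}
\mathcal A(t)&=\int a(p)\,e^{-itD(p)}dp=|\mathcal A(t)|\,e^{-i\gamma_G(t)},\label{eq:A}\\
D(p)&=E_n(p)-E_n(p_0)-v_n(p-p_0).\nonumber
\end{align}
This defines the Gouy phase $\gamma_G$, with $\gamma_G(0)=0$, without approximation. Its initial rate is $\dot\gamma_G(0)=\int aD\,dp$. For a narrow band this is asymptotically $\frac12b_n\int a\,(p-p_0)^2dp$, so we refer to $b_n$ as the Gouy rate of band $n$. In the paraxial Gaussian limit, $\mathcal A=(1+it/t_d)^{-1/2}$ with $t_d=w_0^2/b_n$, which gives $\gamma_G=\frac12\arctan(t/t_d)$ as in Ref.~\cite{Source}.

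We use three published theorems.

(G) \emph{G\aa rding}~\cite{Garding,BGLS}. Let $P(p,E)$ be real, of total degree $N$, and monic of degree $N$ in $E$. If its zeros in $E$ are real for all real $p$, then the sum of the $k$ largest zeros is convex in $p$, for every $k$. (The cited theorem applies to the homogenization of $P$, which is hyperbolic.)

(B) \emph{De Bruijn}~\cite{deBruijn}. If a real polynomial $P(E)$ has all its zeros in $|\Im E|\le\kappa$, then $e^{-\tau\partial_E^2/2}P$ has only real zeros for $\tau\ge\kappa^2$.

(W) \emph{Walsh}~\cite{RS}. If $P$ has degree $N$ and all its zeros in a closed half-plane, then each zero of $e^{\sigma\partial_E^2/2}P$ is a point of that half-plane plus a zero of $e^{\sigma\partial_E^2/2}E^N$. The latter are $\sqrt{-\sigma}$ times the zeros of the Hermite polynomial $\mathrm{He}_N$. Its largest zero $h_N$ satisfies $h_2=1$ and $h_N<2\sqrt N$.

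We begin with the unbroken regime. Call a beam single-peaked if $a$ is nondecreasing below $p_0$ and nonincreasing above it. \emph{If $\kappa=0$, every single-peaked beam in the top band obeys}
\begin{equation}
0\le\gamma_G(t)<\pi\qquad\text{for all }t\ge0 .
\label{eq:sign}
\end{equation}
By (G), $E_1$ is convex. It is analytic on the support, so either $D\equiv0$ and $\gamma_G\equiv0$, or $D$ is strictly convex with minimum $D(p_0)=0$. In the second case we use an alternating-sum argument of P\'olya type~\cite{Polya}.

A single-peaked $a$ is a positive superposition of indicator functions of intervals with one end at $p_0$. On such an interval, substitute $y=D(p)$. The density $\rho(y)=1/|D'|$ is strictly decreasing, and we extend it by zero. For $t>0$ put $T=\pi/t$. The integral of $\sin tD$ over the interval is then
\begin{equation*}
\sum_{j\ge0}\int_0^{T}\!\big[\rho(y+2jT)-\rho(y+2jT+T)\big]\sin ty\,dy>0 .
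\end{equation*}
Hence $\Im\mathcal A(t)<0$ for all $t>0$. So $\mathcal A$ never vanishes and $0<\gamma_G<\pi$, which proves Eq.~\eqref{eq:sign}.

A reversed phase at any time therefore proves that the symmetry is broken. A strictly concave band gives $-\pi<\gamma_G<0$, since $D\to-D$ conjugates $\mathcal A$. In the model of Ref.~\cite{Source}, $E_1''=(m^2-\mu^2)/E_1^3$ throughout the real window. Thus, for all $t>0$ and all single-peaked beams,
\begin{equation}
\operatorname{sgn}\gamma_G(t)=\operatorname{sgn}(m^2-\mu^2).
\label{eq:signmodel}
\end{equation}

We now turn to the broken regime. The idea is to deform the dispersion relation until its zeros are real, and then apply (G). Define
\begin{equation}
f_\tau(p,E)=e^{-\tau\partial_E^2/2}f(p,E),\qquad\tau\ge0,
\end{equation}
which is again real, monic in $E$, and of total degree $N$. From $\partial_\tau f_\tau=-\frac12\partial_E^2f_\tau$, its simple zeros $E_n(p,\tau)$ obey the first equation below~\cite{CSV}. Differentiating in $p$ at $p_0$ gives the other two:
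\begin{align}
\partial_\tau E_n&=\sum_{m\ne n}\frac1{E_{nm}},\qquad
\partial_\tau v_n=-\sum_{m\ne n}\frac{v_{nm}}{E_{nm}^2},\nonumber\\
\partial_\tau b_n&=\sum_{m\ne n}\left(\frac{2v_{nm}^2}{E_{nm}^3}-\frac{b_{nm}}{E_{nm}^2}\right),
\label{eq:flow}
\end{align}
where $E_{nm}=E_n-E_m$, and likewise for $v$ and $b$. This system is closed, so it can be integrated from the data alone.

The zeros never collide. Indeed, if $d=E_n-E_{n+1}$ is the smallest gap at some $\tau$, then
\begin{align}
\partial_\tau d&=\frac2d-\sum_{m\ne n,n+1}\frac{d}{E_{nm}E_{n+1,m}}\nonumber\\
&>\frac2d-\frac2d\sum_{j\ge1}\frac1{j(j+1)}=0 .
\label{eq:gap}
\end{align}
The flow therefore exists for all $\tau\ge0$, and it preserves $\sum_nb_n=0$. Define the partial sums $S_k(\tau)=\sum_{n\le k}b_n(\tau)$ and
\begin{equation}
\tau_*=\min\{\tau\ge0:\ S_k(\tau)\ge0\ \text{for all }k\}.
\end{equation}
By (B), $f_{\kappa^2}$ has only real zeros at \emph{every} real momentum. By (G), $S_k(\kappa^2)\ge0$ for every $k$. This proves our central result: \emph{every Hamiltonian~\eqref{eq:H} obeys}
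\begin{equation}
\kappa^2\ge\tau_* .
\label{eq:main}
\end{equation}
The left side refers to the whole spectrum. The right side is computed at one momentum, where all energies are real, and it is positive exactly when some $S_k(0)$ is negative.

In the broken regime of Ref.~\cite{Source}, $f_\tau=E^2-p^2+\kappa^2-\tau$. Hence $S_1(\tau)=(\tau-\kappa^2)/(p_0^2-\kappa^2+\tau)^{3/2}$, and Eq.~\eqref{eq:main} is an equality at every carrier.

The bound also has a closed form. At $\tau=0$, let $g=\min_n(E_n-E_{n+1})$, $V=\max_nv_n-\min_nv_n$ and $b_{\max}=\max_nb_n$. \emph{Then, for every $N$,}
\begin{equation}
-b_1\le\kappa^2\left[\frac{2\zeta(3)V^2}{g^3}+\frac{\zeta(2)\,(b_{\max}-b_1)}{g^2}\right].
\label{eq:zeta}
\end{equation}
To prove it, note that Eq.~\eqref{eq:gap} gives $|E_{nm}(\tau)|\ge|n-m|g$. By Eq.~\eqref{eq:flow}, the largest velocity cannot rise and the smallest cannot fall, so $|v_{nm}(\tau)|\le V$. Only the terms with $m>n$ in $\sum_m2v_{nm}^2/E_{nm}^3$ can be positive. This sum is therefore at most
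\begin{equation*}
J=2\zeta(3)V^2/g^3 .
\end{equation*}
For the largest $b_n$, the terms $-b_{nm}/E_{nm}^2$ are nonpositive. Thus $b_m(\tau)\le b_{\max}+J\tau$ for all $m$.

Put $W(\tau)=b_{\max}+J\tau-b_1(\tau)$. Then $W\ge0$ and $b_m-b_1\le W$, so $\partial_\tau b_1\le J+\zeta(2)W/g^2$. Equivalently, $\partial_\tau W\ge-\zeta(2)W/g^2$, and
\begin{equation*}
W(\tau)\ge W(0)e^{-\zeta(2)\tau/g^2}\ge W(0)\left[1-\zeta(2)\tau/g^2\right].
\end{equation*}
In terms of $b_1$, this reads
\begin{equation*}
b_1(\tau)\le b_1(0)+\tau\left[J+\zeta(2)W(0)/g^2\right].
\end{equation*}
At $\tau=\kappa^2$ the left side is nonnegative, and Eq.~\eqref{eq:zeta} follows.

A third bound needs no information on the lower bands beyond their number and the reality of the spectrum on the interval of the beam. \emph{For a top-band beam of any shape and bandwidth, with carrier $p_0=\int p\,a\,dp$,}
\begin{equation}
-\dot\gamma_G(0)\le h_N\,\kappa .
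\label{eq:broad}
\end{equation}
On that interval, Eq.~\eqref{eq:flow} shows that the top zero increases with $\tau$. Theorem (W), applied to the half-plane $\Re E\le E_1(p)$, limits the increase:
\begin{equation*}
E_1(p)\le E_1(p,\kappa^2)\le E_1(p)+h_N\kappa .
\end{equation*}
The middle function is convex by (B) and (G). Jensen's inequality then gives
\begin{equation*}
\int aE_1\,dp\ge E_1(p_0,\kappa^2)-h_N\kappa\ge E_1(p_0)-h_N\kappa .
\end{equation*}
Since $\dot\gamma_G(0)=\int aE_1\,dp-E_1(p_0)$, this is Eq.~\eqref{eq:broad}.

Three remarks are in order. (i) Suppose that the real window ends at an ordinary EP, where only bands $k$ and $k+1$ meet and $(E_k-E_{k+1})^2$ has a simple zero. Then $E_k$ has a concave square-root edge, and $S_k(0)\to-\infty$ as $p_0$ approaches it. Such a breaking is always detected from inside the window.

(ii) Reference~\cite{Source} also regards the imaginary Gouy phase $-\frac14\ln(1+t^2/t_d^2)$ as a signature of breaking. This quantity equals $\ln|\mathcal A|$, the loss of peak amplitude caused by spreading. A Hermitian packet with the same $|t_d|$ has the same value, so we do not use it.

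(iii) By Eq.~\eqref{eq:signmodel}, $\gamma_G$ vanishes at $|\mu|=|m|$ for every mass. The large-mass enhancement in Ref.~\cite{Source} is evaluated at $\mu/m=0.995$, where $m=20$ still gives $m^2-\mu^2\approx4$.

\textit{Optimality of the Gouy-Phase Bounds} -
We now ask whether a better bound could be drawn from the same data. Shift the momentum so that $p_0=0$. Take any data with $E_1>\dots>E_N$, $\sum_nb_n=0$ and $\tau_*<\infty$. Let $\kappa_{\min}$ be the infimum of $\kappa$ over all $N$-band Hamiltonians~\eqref{eq:H} that have these data. \emph{Then}
\begin{equation}
\sqrt{\tau_*}\le\kappa_{\min}\le h_N\sqrt{\tau_*}.
\label{eq:twosided}
\end{equation}
The lower bound is Eq.~\eqref{eq:main}. For the upper bound we construct a Hamiltonian in three steps.

First, evaluate the flowed data at $\tau_*$, and define the real symmetric tridiagonal matrix $G(p)$ by
\begin{equation*}
G_{nn}=E_n+v_np,\qquad G_{n,n+1}=p\sqrt{S_nE_{n,n+1}/2}.
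\end{equation*}
By second-order perturbation theory its bands have energies $E_n(\tau_*)$, slopes $v_n(\tau_*)$ and curvatures $S_n-S_{n-1}=b_n(\tau_*)$, with $S_0=S_N=0$.

Second, undo the flow:
\begin{equation*}
F(p,E)=e^{\tau_*\partial_E^2/2}\det[E-G(p)].
\end{equation*}
The data and the second-order Taylor polynomial in $p$ determine each other, and the flow acts invertibly on each Taylor coefficient. So $F$ has the original data. Applying (W) to the upper and lower half-planes places its zeros in $|\Im E|\le h_N\sqrt{\tau_*}$ for every real $p$.

Third, we write $F=\det(E-B-pA)$ with real matrices, so that Eq.~\eqref{eq:H} holds with $U=1$. Over the complex numbers such representations are classical~\cite{Dixon}, and here a real one can be built directly. Let $B=\operatorname{diag}(E_n)$, with the original energies. Let $A$ have ones on its subdiagonal and zeros below it. The coefficient of $(-p)^r$ in the determinant is
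\begin{equation*}
\sum_{|I|=r}\det A_I\prod_{n\notin I}(E-E_n),
\end{equation*}
where $A_I$ is a principal submatrix. It involves only the entries $A_{ij}$ with $j-i\le r-1$. Those with $j-i=r-1$ enter linearly, with coefficients $\pm q_i$, where
\begin{equation*}
q_i(E)=\prod_{n<i}(E-E_n)\prod_{n\ge i+r}(E-E_n).
\end{equation*}
We have $q_i(E_j)=0$ for $j<i$ and $q_i(E_i)\neq0$. The $N-r+1$ polynomials $q_i$ are thus a basis for those of degree at most $N-r$. Solving for $r=1,\dots,N$ in turn matches $F$, and this proves Eq.~\eqref{eq:twosided}.

In particular, if every $S_k(0)\ge0$, the data are those of the Hermitian matrix $G$. The partial sums therefore detect every breaking that any test based on these data can detect. The construction also shows that the Gouy rate $S_n-S_{n-1}$ of an interior band can have either sign in a Hermitian system.

The factor $h_N$ disappears at weak dispersion. Consider data $(E_n,v_n,\epsilon b_n)$ for which some $S_k=\sum_{n\le k}b_n$ is negative. Suppose that the $v_n$ are distinct and that no three of the lines $E_n+v_np$ meet at a point. \emph{Then, as $\epsilon\to0^+$,}
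\begin{equation}
\kappa_{\min}^2\sim\tau_*\sim\epsilon\max_{k<N}\frac{-S_k}{J_k},\quad
J_k=\sum_{n\le k<m}\frac{2v_{nm}^2}{E_{nm}^3}.
\label{eq:weak}
\end{equation}
The formula for $\tau_*$ follows from Eq.~\eqref{eq:flow}, which gives $S_k(\tau)=\epsilon S_k+\tau J_k+O(\tau^2+\epsilon\tau)$ with $J_k>0$. It follows that $G(p)$ differs from $\operatorname{diag}(E_n+v_np)$ by $O(\sqrt\epsilon)(1+|p|)$ in norm. By the assumption on the lines and Weyl's inequality, any three eigenvalues of $G(p)$ then span at least a fixed length $\delta>0$, uniformly in $p$ and small $\epsilon$.

Suppose that, along a sequence $\epsilon\to0$ and at some momenta, $F$ has zeros $z$ with $\Im z/\sqrt{\tau_*}\to y>1$. Rescale by $E=\Re z+\sqrt{\tau_*}\,s$. Along a subsequence, at most two rescaled eigenvalues of $G$ converge, and the rest go to infinity. After normalization, $\det(E-G)$ tends to a nonzero real-rooted polynomial $P(s)$ of degree at most two, and $e^{\partial_s^2/2}P$ vanishes at $s=iy$. This contradicts (W), because $h_2=1$. Since $y\le h_N$ in any case, this proves Eq.~\eqref{eq:weak}.

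The constants in Eqs.~\eqref{eq:zeta} and \eqref{eq:broad} are tested by one mode with anti-Hermitian coupling to a Hermitian system:
\begin{equation}
H=\begin{pmatrix}L&u^T\\-u&Y(p)\end{pmatrix}.
\label{eq:arrow}
\end{equation}
Here $L$ and the vector $u$ are real, and $Y$ is real symmetric and linear in $p$. Let $y_\nu$ be the eigenvalues of $Y$, and $r_\nu$ the squared components of $u$ along its eigenvectors. A nonreal eigenvalue of $H$ satisfies the secular equation and its imaginary part,
\begin{equation}
E-L+\sum_\nu\frac{r_\nu}{E-y_\nu}=0,\qquad
\sum_\nu\frac{r_\nu}{|E-y_\nu|^2}=1 .
\label{eq:secular}
\end{equation}

\emph{Neither constant in Eq.~\eqref{eq:zeta} can be lowered.} Fix $g>0$ and $V,b\ge0$, not both zero. Take $L=0$, and let $Y$ be the direct sum of the blocks
\begin{equation*}
Y_j=Vp-jg+\begin{pmatrix}0&wp\\wp&-Mg\end{pmatrix},\qquad j=1,\dots,M,
\end{equation*}
with $2w^2=Mgb$. Let $u$ equal $\epsilon$ on the first component of each block and zero on the second. The levels of $Y$ are
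\begin{equation*}
Vp-jg-\tfrac12Mg\pm\sqrt{M^2g^2/4+w^2p^2}.
\end{equation*}
They are at least $g$ apart for every $p$. At $p=0$ they form the ladder $-g,\dots,-2Mg$, with slopes $V$ and curvatures $\pm b$. As $\epsilon\to0$, the three parameters in the bracket of Eq.~\eqref{eq:zeta} thus tend to $g$, $V$ and $b$.

The top band is $u^TY^{-1}u+O(\epsilon^4)$, analytically in $p$ near zero. Differentiating twice gives
\begin{equation*}
-b_1=\epsilon^2\sum_{j=1}^M\left[\frac{2V^2}{j^3g^3}+\frac{M}{M+j}\,\frac{b}{j^2g^2}\right]+O(\epsilon^4).
\end{equation*}
To bound the gain, single out the level nearest to $\Re E$. The others lie at distances of at least $g/2,3g/2,\dots$ on either side. Since $r_\nu\le\epsilon^2$, Eq.~\eqref{eq:secular} gives $1\le\epsilon^2[(\Im E)^{-2}+\pi^2/g^2]$, that is,
\begin{equation*}
\kappa^2\le\frac{\epsilon^2}{1-\pi^2\epsilon^2/g^2}.
\end{equation*}
As $\epsilon\to0$ and then $M\to\infty$, the ratio of the two sides of Eq.~\eqref{eq:zeta} tends to one. The cases $b=0$ and $V=0$ give the claim.

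\emph{The order $\sqrt N$ in Eq.~\eqref{eq:broad} cannot be lowered either.} Take $M=N-1$, $u=(1,\dots,1)^T$, $L=\sqrt{32M}$ and $Y=-p\operatorname{diag}(3^j)$ with $j=1,\dots,M$. For $p>0$ the secular function has a zero between each pair of consecutive poles. It is positive just above the highest pole, negative at $L/2$ and positive at $L$, which gives two more zeros. So the spectrum is real and simple for $p>0$, and real at $p=0$ by continuity.

For $p<0$ all $y_\nu$ are positive. With $x=\Re E$, Eq.~\eqref{eq:secular} gives $2x=L+\sum_\nu y_\nu/|E-y_\nu|^2\ge L$. At most one $y_\nu$ lies in $(x/2,3x/2)$, so $1\le(\Im E)^{-2}+16M/L^2$. Hence $\kappa\le\sqrt2$.

The top band tends to $L$ as $p\to\infty$, and to $L/2+\sqrt{L^2/4-M}\le L-M/L$ as $p\to0^+$. Choose a beam with weight $1-\eta$ near $p=\eta$ and weight $\eta$ near $p=\eta^{-2}$. As $\eta\to0$ its carrier goes to infinity, and $-\dot\gamma_G(0)$ tends to a value of at least $M/L\ge\kappa\sqrt{N-1}/8$.

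\textit{Perspectives for Experimental Detection of the Gain} -
Equation~\eqref{eq:H} is the coupled-mode description of $N$ waves in a medium with balanced gain and loss. Time becomes the propagation distance $z$, and $p$ becomes the transverse wave number. At one angle of incidence, the $E_n$ are propagation constants and the $v_n$ are walk-off angles. Only their differences enter the bounds.

The Gouy rates can be read from intensities. Launch band $n$ with a curved wavefront, with spectrum $\exp[-w_0^2(1-iC)(p-p_0)^2/2]$. The paraxial width is
\begin{equation}
w^2(z)=w_0^2\left[1+\left(b_nz/w_0^2-C\right)^2\right].
\end{equation}
Its initial slope $dw^2/dz=-2Cb_n$ gives $b_n$ together with its sign. For a broken two-band medium, Eq.~\eqref{eq:main} evaluates to
\begin{equation}
\kappa^2\ge\frac{-b_1g^3}{2V^2+4gb_1}.
\end{equation}
This is an equality for the model of Ref.~\cite{Source}, where $g=2E_1$, $V=2|p_0|/E_1$ and $b_1=-\kappa^2/E_1^3$. For more bands one uses Eq.~\eqref{eq:zeta} or integrates Eq.~\eqref{eq:flow}. The input should be filtered to the real window, because spectral tails and noise outside it can grow as fast as $e^{\kappa z}$. The bounds concern the Hamiltonian~\eqref{eq:H} itself, so they apply to a device only as far as that description holds.

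\textit{Conclusions and outlook} -
The Gouy-phase reversal of the non-Hermitian Dirac model is an instance of a general law. In every $\PT$-symmetric system linear in momentum, a reversed top-band phase proves that some mode grows, and the rate of reversal bounds that growth from below. The closed-form bound has optimal constants. The bound $\sqrt{\tau_*}$ is always within a factor $h_N$ of the least gain compatible with the data, and it is asymptotically exact for generic weakly dispersive data. The exact value of $\kappa_{\min}$ at strong dispersion remains open for $N\ge3$, as does the best constant in Eq.~\eqref{eq:broad}. It would also be useful to extend the method to periodic media with infinitely many bands, where the absence of $N$ from Eq.~\eqref{eq:zeta} may help.

\end{document}
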